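\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\pmod}[1]{\,(\mathrm{mod}\,#1)}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}

\title[The uniform prime number theorem for progressions]{A short proof of the uniform prime number theorem for arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Thorner and Zaman's prime number theorem for arithmetic progressions in short intervals. The original proof quotes a log-free zero density estimate and the Deuring--Heilbronn phenomenon. We replace both by a single inequality, which we prove in full using smooth sieve weights and the Cauchy--Schwarz inequality. No lower bound for the distance from an exceptional zero to $1$ is needed.
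\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Main result}
Fix a modulus $q\geq 2$. By McCurley \cite{McCurley}, the product of the Dirichlet $L$-functions modulo $q$ has at most one zero with $\re(s)\geq 1-1/(13\log(q(|\im(s)|+3)))$. Such a zero is real and simple, and its character is real and nonprincipal. We call the zero $\beta_1$ and the character $\chi_1$. Thorner and Zaman \cite[Thm 1.1]{TZ} counted primes in progressions with an error that is small relative to the main term, even when $\beta_1$ almost cancels that term. Their formula unifies theorems of Siegel--Walfisz, Hoheisel, and Linnik. We prove it in the following form.

\begin{theorem}\label{thm:main}
Let $q\geq 2$, $\gcd(a,q)=1$, and $4\leq h\leq x$. If $\beta_1$ does not exist, put $\lambda=1$ and $\theta=\frac{7}{12}$. If it does, put
\[
\lambda=\frac1h\int_{x-h}^x\big(1-\chi_1(a)t^{\beta_1-1}\big)\,dt,\qquad \theta=\frac56 .
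\]
With $\log^+u=\max\{0,\log u\}$, write
\[
\cM=\log q+\big(\log\tfrac xh\big)^{2/3}\big(\log^+\log\tfrac xh\big)^{1/3}+(\log x)^{2/5}(\log\log x)^{1/5}.
\]
If $0<\epsilon<1-\theta$ and $\lambda h/\varphi(q)\geq x^{\theta+\epsilon}$, then
\[
\sum_{\substack{x-h<p\leq x\\ p\equiv a\pmod q}}\log p=\frac{\lambda h}{\varphi(q)}\Big[1+O_\epsilon\Big(\exp\Big(-\frac{c\log x}{\cM}\Big)\Big)\Big].
\]
Both $c>0$ and the implied constant are effective and depend only on $\epsilon$.
\end{theorem}

\begin{remark}
The statement in \cite{TZ} has $\frac{32}{37}$ in place of $\frac56$ and is otherwise the same. Since $\frac56<\frac{32}{37}$, it follows from Theorem \ref{thm:main}.
\end{remark}

Beyond textbook facts, we quote the Vinogradov--Korobov zero-free region and Huxley's zero density estimate. Both are also used in \cite{TZ}. Inputs of this kind are to be expected, since the case $q=2$ already contains the Vinogradov--Korobov error term and Huxley's theorem on intervals of length $x^{7/12+\epsilon}$. We use Huxley's estimate in a form that is not log-free, and only for zeros with real part at most $\frac{11}{12}$. Its sole purpose is to lower $\theta$ from $\frac34$ to $\frac7{12}$ when $\beta_1$ does not exist.

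\subsection{Connections with earlier work}
The proof in \cite{TZ} rests on two theorems of Jutila \cite{Jutila}: a log-free density estimate and a form of the Deuring--Heilbronn phenomenon. Together with Huxley's estimate and an effective lower bound for $1-\beta_1$, they yield a density estimate of Bombieri's type \cite[Ch. 6]{Bombieri}, which improves as $\beta_1$ approaches $1$. Partial summation and an optimization over the height of the zeros then give the theorem.

We prove an estimate of Bombieri's type directly (Theorem \ref{thm:zeros}). The framework is classical. Combining sieve weights with the Hal\'asz--Montgomery method goes back to Selberg, Motohashi, and Jutila. We use a product of two weights, following Graham \cite{Graham}, Heath-Brown \cite[\S11]{HB}, and Pintz \cite[\S3]{Pintz}, and we count zeros with weights as Heath-Brown does. Twisting by $1*\chi_1$ to exploit $\beta_1$ is an idea found in Jutila \cite{Jutila} and Motohashi \cite{Motohashi}, and Jutila also evaluates a sifted sum at $\beta_1$. Lemma \ref{lem:sieve} is a smooth form of the Barban--Vehov inequality \cite{BV}, proved by the Fourier method familiar from \cite{Polymath}. The simplification comes from three changes.

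\begin{enumerate}
\item No sieve main term is ever computed. We only bound a residue from above, by evaluating one identity at $s=\beta_1$ or just to the right of $1$ (Lemma \ref{lem:residue}). These few lines take the place of the Deuring--Heilbronn theorem.
\item All zeros enter the Cauchy--Schwarz inequality together, with multiplicity. We select no well-spaced subset, and $\zeta(s)$ needs no separate argument.
\item The weighted count goes into the explicit formula through one pointwise inequality, and what remains is a geometric series.
\end{enumerate}

Two recent advances offer other routes. OpenAI's exclusion of Landau--Siegel zeros \cite{OpenAI1}, simplified in \cite{Granville,Kerr}, removes the need for zero repulsion in \cite{TZ}. That route still requires the log-free estimate, as well as a separate argument much longer than Lemma \ref{lem:residue}. The quasi-Riemann hypothesis \cite{OpenAI2} and Huxley's estimate together give a power saving in Theorem \ref{thm:main}, but this moves the difficulty into a far deeper theorem. We use neither advance. There are also sieve proofs of Linnik's theorem that avoid density estimates \cite{FI,Granville,MMT}, but they aim at lower bounds rather than an asymptotic formula.

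\subsection*{Organization}
Section \ref{sec:main} lists the quoted results, states Theorem \ref{thm:zeros}, and deduces Theorem \ref{thm:main}. Section \ref{sec:zeros} proves Theorem \ref{thm:zeros}. All constants are effective.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Throughout, $\chi$ is a character modulo $q$, $\chi_0$ is the principal character, and $\rho=\beta+i\gamma$ is a zero of $L(s,\chi)$ with $0<\beta<1$, counted with multiplicity. A sum $\sum'$ runs over all pairs $(\chi,\rho)$ other than $(\chi_1,\beta_1)$.

We use three textbook facts about a single $\chi$. The first is the explicit formula \cite[Ch. 17, 19]{Davenport}: if $2\leq y\leq x$ and $q\leq x$, then
\begin{equation}\label{eq:explicit}
\sum_{y<n\leq x}\Lambda(n)\chi(n)=\int_y^x\Big(\one_{\chi=\chi_0}-\sum_{|\gamma|\leq x}t^{\rho-1}\Big)dt+O((\log x)^2).
\end{equation}
The second comes from the partial fraction expansion of $L'/L$ \cite[Ch. 12--14]{Davenport}:
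\begin{equation}\label{eq:poisson}
\sum_\rho\re\frac1{s-\rho}\ll\frac1{\re(s)-1}+\log(q(|\im(s)|+2)),\qquad 1<\re(s)\leq 2.
\end{equation}
In particular, $O(\log(q(|t|+2)))$ zeros have $|\gamma-t|\leq1$. The third is that $L(s,\chi)$ grows polynomially in vertical strips and, by the functional equation \cite[Ch. 10]{MV}, satisfies
\begin{equation}\label{eq:convex}
L(it,\chi)\ll_\eta(q(|t|+1))^{1/2+\eta}\qquad(t\in\mathbb R,\ \eta>0).
\end{equation}

Let $T\geq1$. The Vinogradov--Korobov region \cite[Ch. 9]{Montgomery} provides an absolute $c_0>0$ such that every $\rho\neq\beta_1$ with $|\gamma|\leq T$ satisfies
\begin{equation}\label{eq:VK}
1-\beta\geq\delta(T):=\frac{c_0}{\log q+(\log 3T)^{2/3}(\log\log 3T)^{1/3}}.
\end{equation}
(For real zeros other than $\beta_1$, this follows from McCurley's region.) Huxley's estimate \cite{Huxley} (see also \cite[\S1]{CGL}) states that for $\frac12\leq\sigma\leq1$ and $\eta>0$,
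\begin{equation}\label{eq:Huxley}
\#\{(\chi,\rho)\colon\beta\geq\sigma,\ |\gamma|\leq T\}\ll_\eta(qT)^{\frac{12}5(1-\sigma)+\eta}.
\end{equation}

Our main estimate concerns the weighted count
\[
S(\sigma,B,T):=\sideset{}{'}\sum_{\beta\geq\sigma,\ |\gamma|\leq T}(qT)^{-B(1-\beta)}.
\]

\begin{theorem}\label{thm:zeros}
Let $q\geq2$, $T\geq1$, and $\frac12<\sigma<1$.
\begin{enumerate}
\item If $B>2/(2\sigma-1)$, then $S(\sigma,B,T)\ll_{\sigma,B}1$.
\item If $B>4/(2\sigma-1)$ and $\beta_1$ exists, then $S(\sigma,B,T)\ll_{\sigma,B}\min\{1,(1-\beta_1)\log qT\}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Implied constants may depend on $\epsilon$. Since $\lambda h/\varphi(q)\geq1$, the theorem is trivial for bounded $x$, so let $x$ be large. Put $H=x/h$ and $\alpha=1-\theta-\epsilon/2$. Fix $B$ with $1/(1-\theta)<B<1/\alpha$, and put $\xi=1-B\alpha>0$.

For $0<\beta<1$ the function $t^{\beta-1}$ decreases, so
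\begin{equation}\label{eq:mean}
\frac1h\int_{x-h}^xt^{\beta-1}dt\leq\frac1x\int_0^xt^{\beta-1}dt=\frac{x^{\beta-1}}\beta.
\end{equation}
If $\beta_1$ exists, then $1/\beta_1\leq e^{2(1-\beta_1)}$, and \eqref{eq:mean} gives $|\lambda-1|\leq x^{-(1-\beta_1)/2}$. Hence
\begin{equation}\label{eq:lambda}
\min\{1,(1-\beta_1)\log x\}\ll\lambda\leq2 .
\end{equation}
In either case our hypothesis gives $\varphi(q)H\leq2x^{1-\theta-\epsilon}$. As $q\ll\varphi(q)^{1+\epsilon/2}$, we get $qH\leq x^\alpha$.

We first note that
\begin{equation}\label{eq:Slambda}
S(\theta,B,T)\ll\lambda\qquad(1\leq T\leq ex).
\end{equation}
If $\beta_1$ exists, then $B>6$, and this follows from \eqref{eq:lambda} and Theorem \ref{thm:zeros}(2) with $\sigma=\frac56$. Otherwise $B>\frac{12}5$, and Theorem \ref{thm:zeros}(1) handles the zeros with $\beta\geq\frac{11}{12}$. Cover the rest by $O(1/\eta)$ strips $\sigma\leq\beta\leq\sigma+\eta$ with $\frac7{12}\leq\sigma\leq\frac{11}{12}$. By \eqref{eq:Huxley}, each strip contributes $\ll_\eta(qT)^{(B+1)\eta-(B-12/5)/12}$, which is at most $1$ for a small fixed $\eta$.

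Now apply \eqref{eq:explicit} with $y=\max\{2,x-h\}$, multiply by $\overline\chi(a)$, and sum over $\chi$. The term $\one_{\chi=\chi_0}$ and the zero $\beta_1$ contribute $\lambda h+O(1)$. After removing prime powers, we have
\[
\varphi(q)\sum_{\substack{x-h<p\leq x\\ p\equiv a\pmod q}}\log p-\lambda h\ll\varphi(q)\sqrt x+\sideset{}{'}\sum_{|\gamma|\leq x}\Big|\int_y^xt^{\rho-1}dt\Big|.
\]
Each integral is $\ll x^\beta(\log x)/(1+|\gamma|)$. Thus $\varphi(q)\sqrt x$ and the zeros with $\beta\leq1-\alpha$ together contribute $\ll\varphi(q)x^{\theta+\epsilon/2}(\log x)^3\ll\lambda hx^{-\epsilon/3}$, which is acceptable.

For a zero with $\beta>1-\alpha$, let $j\geq0$ be the least integer with $|\gamma|\leq T_j:=e^jH$. Then $T_j\leq ex$. The integral is $\ll he^{-j}x^{\beta-1}$, by \eqref{eq:mean} if $j=0$ and by the bound $2x^\beta/|\gamma|$ if $j\geq1$. From $qH\leq x^\alpha$ we have $x^{-1}\leq x^{-\xi}e^{Bj}(qT_j)^{-B}$. Raising this to the power $1-\beta\in[\delta(T_j),\alpha]$ gives
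\[
e^{-j}x^{\beta-1}\leq e^{-\xi(j+\delta(T_j)\log x)}(qT_j)^{-B(1-\beta)}.
\]
By \eqref{eq:Slambda}, these zeros therefore contribute
\begin{equation}\label{eq:series}
\ll\lambda h\sum_{j\geq0}e^{-\xi(j+\delta(T_j)\log x)}.
\end{equation}
Let $J=(\log x)^{3/5}(\log\log x)^{-1/5}$. If $j\geq J$, then $j\geq(\log x)/\cM$. If $j<J$, then $\log3T_j\leq3\max\{J,\log H\}$, so $\delta(T_j)\gg1/\cM$. Hence there is an absolute $c_1>0$ such that
\[
j+\delta(T_j)\log x\geq\frac j2+\frac{c_1\log x}\cM\qquad(j\geq0).
\]
It follows that \eqref{eq:series} is $\ll\lambda h\exp(-\xi c_1(\log x)/\cM)$.
\end{proof}

\section{A weighted count of zeros: Proof of Theorem \ref{thm:zeros}}\label{sec:zeros}

We prove parts $k=1$ and $k=2$ together. Implied constants may depend on $\sigma$ and $B$. Put
\[
D=qT,\qquad\cL=\log D,\qquad U=D^{B/4},\qquad R=\big(U^{2\sigma-1}D^{-k/2}\big)^{1/6}.
\]
The hypothesis on $B$ says that $R$ is a fixed positive power of $D$. Also $R^6\leq U$. We may assume that $D$ is large, since $S(\sigma,B,T)\leq C^BS(\sigma,B,CT)$ and $\log(CD)\ll_C\log D$ for any constant $C\geq1$. The two parts differ only in the following notation.
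\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
k&r(n)&F(s,\chi)=\sum_nr(n)\chi(n)n^{-s}&\cX&\nu\\ \hline
1&1&L(s,\chi)&\{\chi_0\}&1\\
2&\sum_{d\mid n}\chi_1(d)&L(s,\chi)L(s,\chi\chi_1)&\{\chi_0,\chi_1\}&\min\{1,(1-\beta_1)\cL\}
\end{array}
\]
In both cases $r$ is multiplicative and $0\leq r(n)\leq\tau(n)$, where $\tau$ is the divisor function. We must show that $S:=S(\sigma,B,T)\ll\nu$.

Fix a smooth function $f\geq0$ supported in $(0,1)$ with integral $1$, and define
\[
g_X(n)=\int_0^1f(v)\one_{n\leq X/R^v}\,dv,\qquad K(z)=\frac1z\int_0^1f(v)R^{-vz}\,dv.
\]
The cutoff $g_X(n)$ is nondecreasing in $X$, equals $1$ for $n\leq X/R$, and vanishes for $n\geq X$. The only pole of $K$ is at $0$, with residue $1$. Mellin inversion and integration by parts give
\begin{equation}\label{eq:K}
g_X(n)=\frac1{2\pi i}\int_{\re(z)=b}K(z)\Big(\frac Xn\Big)^zdz,\qquad K(z)\ll_m\frac{\max\{1,R^{-\re(z)}\}}{|z|(\cL|z|)^m}
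\end{equation}
for all $b>0$ and all integers $m\geq0$. For $Y\in\{R,U\}$, define
\[
w_Y(n)=\sum_{d\mid n}\mu(d)g_Y(d),\qquad b_Y(n)=r(n)w_Y(n)w_R(n).
\]
Then $b_R(n)\geq0$ for all $n$, while $b_U(1)=1$ and $b_U(n)=0$ for $1<n\leq U/R$.

\begin{lemma}\label{lem:sieve}
For $Y\in\{R,U\}$ we have $\sum_n\tau(n)w_Y(n)^2n^{-1-1/\cL}\ll1$. Consequently, $\sum_n|b_Y(n)|n^{-1-1/\cL}\ll1$.
\end{lemma}

\begin{proof}
By \eqref{eq:K},
\[
w_Y(n)=\frac1{2\pi i}\int_{\re(z)=1/\cL}K(z)Y^z\prod_{p\mid n}(1-p^{-z})\,dz.
\]
On this line $Y^z\ll1$, and $\int|K(z)|(\cL|z|)^C|dz|\ll_C1$ for every $C\geq0$. So Cauchy--Schwarz gives $w_Y(n)^2\ll\int|K(z)|\prod_{p\mid n}|1-p^{-z}|^2|dz|$. Moreover,
\[
|1-p^{-z}|^2\leq\min\{2,|z|\log p\}^2\ll1-p^{-|z|}.
\]
With $s=1+1/\cL$ and an absolute constant $C$, an Euler product now shows that
\[
\sum_n\frac{\tau(n)}{n^s}\prod_{p\mid n}|1-p^{-z}|^2\leq\exp\Big(C\sum_p\frac{1-p^{-|z|}}{p^s}\Big)\leq\Big(\frac{\zeta(s)}{\zeta(s+|z|)}\Big)^C\ll(\cL|z|)^C.
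\]
Integrating against $|K(z)|$ proves the first bound. For the second, use $|b_Y|\leq\tau\cdot(w_Y^2+w_R^2)$.
\end{proof}

Let $F_p$ be the Euler factor of $F$ at $p$. Expanding the two weights, we find that
\begin{equation}\label{eq:factor}
F_Y(s,\chi):=\sum_n\frac{b_Y(n)\chi(n)}{n^s}=F(s,\chi)\sum_{d,e}\mu(d)\mu(e)g_Y(d)g_R(e)\prod_{p\mid de}\big(1-F_p(s,\chi)^{-1}\big).
\end{equation}
The sum over $d,e$ is a Dirichlet polynomial. Hence $F_Y(s,\chi)$ vanishes at every zero $\rho$ of $L(s,\chi)$, and it is entire if $\chi\notin\cX$. If $\chi\in\cX$, then it equals $F_Y(s,\chi_0)$, whose only possible pole is a simple one at $s=1$. Let $\kappa_Y$ be the residue there.

\begin{lemma}\label{lem:shift}
Let $s\neq1$, $\re(s)\leq2$, and $|\im(s)|\leq2T$. Suppose that either
\begin{enumerate}
\item[(a)] $Y\in\{R,U\}$, $X\geq U^2/R$, and $\re(s)\geq\sigma$; or
\item[(b)] $Y=R$, $X\geq U/R$, and $\re(s)\geq2\sigma-1$.
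\end{enumerate}
Then
\[
\sum_n\frac{b_Y(n)\chi(n)}{n^s}g_X(n)=F_Y(s,\chi)+\one_{\chi\in\cX}\,\kappa_YK(1-s)X^{1-s}+O(1/R).
\]
\end{lemma}

\begin{proof}
The left side is $\frac1{2\pi i}\int_{\re(z)=2}F_Y(s+z,\chi)K(z)X^zdz$. Move the contour to $\re(z)=-\re(s)$. The poles at $z=0$ and $z=1-s$ give the two main terms.

On the new line $|z|\gg1$, and \eqref{eq:convex} gives $F(s+z,\chi)\ll_\eta(D|z|)^{k/2+\eta}$. The sum over $d,e$ in \eqref{eq:factor} has at most $YR$ nonzero terms, each of size at most $\prod_{p\mid de}3\ll_\eta D^\eta$. Also $K(z)X^z\ll(X/R)^{-\re(s)}|z|^{-4}$ by \eqref{eq:K}. Fix $0<\eta<1$ with $D^{2\eta}\leq R$. The new integral is then
\[
\ll D^{k/2}YR^2(X/R)^{-\re(s)}=U^{2\sigma-1}YR^{-4}(X/R)^{-\re(s)}.
\]
This is at most $R^{2\sigma-4}$ in case (a) and at most $R^{4\sigma-5}$ in case (b).
\end{proof}

The next lemma is the only step that uses the equation $L(\beta_1,\chi_1)=0$.

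\begin{lemma}\label{lem:residue}
For $Y\in\{R,U\}$ we have $\kappa_Y\ll\nu/\cL$.
\end{lemma}

\begin{proof}
Take $s=\beta_1$ if $\nu<1$, and $s=1+1/\cL$ if $\nu=1$. Either way, $|1-s|=\nu/\cL\leq1/\cL$. Apply Lemma \ref{lem:shift}(a) with $\chi=\chi_0$ and $X=U^2$. The left side is $O(1)$ by Lemma \ref{lem:sieve}, because $n^{2/\cL}\ll1$ for $n\leq X$. The term $F_Y(s,\chi_0)$ is zero in the first case, and is $O(1)$ by Lemma \ref{lem:sieve} in the second. Therefore
\[
\kappa_YK(1-s)X^{1-s}=\frac{\kappa_Y}{1-s}\int_0^1f(v)(X/R^v)^{1-s}dv\ll1.
\]
Since $s$ is real and $|1-s|\leq1/\cL$, the integral is $\gg1$. So $\kappa_Y\ll|1-s|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zeros}]
Lemma \ref{lem:residue} and \eqref{eq:K} with $m=1$ bound the polar term in Lemma \ref{lem:shift}:
\begin{equation}\label{eq:polar}
\kappa_YK(1-s)X^{1-s}\ll\frac{\nu\,U^{2(1-\re(s))}}{(\cL|1-s|)^2}\qquad(\re(s)<1,\ X\leq U^2).
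\end{equation}
To sum such terms, fix $\chi$ and $|t|\leq T$, and put $s_0=1+1/\cL+it$. A zero $\rho\neq\beta_1$ with $|\gamma|\leq T$ has $1-\beta\gg1/\cL$ by \eqref{eq:VK}, so $|s_0-\rho|\ll|1+it-\rho|$. Also $|s_0-\rho|^{-2}\leq\cL\re\frac1{s_0-\rho}$. Thus \eqref{eq:poisson} gives, for this one $\chi$,
\begin{equation}\label{eq:local}
\sum_{\rho\neq\beta_1,\ |\gamma|\leq T}\frac1{(\cL|1+it-\rho|)^2}\ll\frac1\cL\sum_\rho\re\frac1{s_0-\rho}\ll1.
\end{equation}

From now on, $(\chi,\rho)$ and $(\chi',\rho')$ run over the pairs counted by $S$. Put
\[
u_\rho=U^{-4(1-\beta)},\qquad V(n)=\sum_{(\chi,\rho)}u_\rho\chi(n)n^{1-\rho},
\]
so that $S=\sum u_\rho$. Apply Lemma \ref{lem:shift}(a) with $s=\rho$, $Y=U$, and $X=U^2/R$. Since $F_U(\rho,\chi)=0$, we obtain
\[
1+\sum_{U/R<n\leq U^2/R}\frac{b_U(n)\chi(n)}{n^\rho}g_{U^2/R}(n)\ll\one_{\chi\in\cX}\frac{\nu\,u_\rho^{-1/2}}{(\cL|1-\rho|)^2}+\frac1R.
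\]
Multiply by $u_\rho$ and sum. As $u_\rho\leq1$ and $|\cX|\leq2$, the right side sums to $O(\nu+S/R)$ by \eqref{eq:local} with $t=0$. Since $R$ is large,
\[
S\ll\nu+\sum_{U/R<n\leq U^2/R}\frac{r(n)|w_U(n)w_R(n)V(n)|}n.
\]
We apply Cauchy--Schwarz, using $\sum_{n\leq U^2}r(n)w_U(n)^2/n\ll1$ from Lemma \ref{lem:sieve}. The function $g_{U^2}-g_{U/R}$ is nonnegative and equals $1$ on the range of summation, so
\begin{equation}\label{eq:CS}
S\ll\nu+\sqrt Q,\qquad\text{where}\quad Q=\sum_n\frac{b_R(n)}n\big(g_{U^2}(n)-g_{U/R}(n)\big)|V(n)|^2.
\end{equation}

Expand $|V(n)|^2$. To each resulting sum over $n$, apply Lemma \ref{lem:shift}(b) with the character $\chi\overline{\chi'}$ and $s=\rho+\overline{\rho'}-1$, once for $X=U^2$ and once for $X=U/R$. The two terms $F_R(s,\chi\overline{\chi'})$ cancel. Since $U^{2(1-\re(s))}=(u_\rho u_{\rho'})^{-1/2}$, the bound \eqref{eq:polar} gives
\[
Q\ll\nu\sum_{\substack{(\chi,\rho),\,(\chi',\rho')\\ \chi\overline{\chi'}\in\cX}}\frac{\sqrt{u_\rho u_{\rho'}}}{(\cL|2-\rho-\overline{\rho'}|)^2}+\frac{S^2}R.
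\]
By symmetry and the inequality $2\sqrt{u_\rho u_{\rho'}}\leq u_\rho+u_{\rho'}$, we may replace the numerator by $u_\rho$. For each $(\chi,\rho)$ there are at most two choices of $\chi'$, and $|2-\rho-\overline{\rho'}|\geq|1+i\gamma-\rho'|$. Hence \eqref{eq:local} with $t=\gamma$ yields $Q\ll\nu S+S^2/R$. Inserting this in \eqref{eq:CS}, we get
\[
S\ll\nu+\sqrt{\nu S}+S/\sqrt R.
\]
Since $S$ is finite and $R$ is large, we conclude that $S\ll\nu$.
\end{proof}

\end{document}
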